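\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Nat}{\mathbb N}
\newcommand{\U}{\mathsf U}
\newcommand{\LL}{\mathsf L}
\newcommand{\str}{\mathfrak A}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Xx}{\mathcal X}
\newcommand{\last}{\mathrm{last}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\step}{\mathit{step}}
\newcommand{\Long}{\mathit{Long}}
\newcommand{\blank}{\mathsf{blank}}
\renewcommand{\phi}{\varphi}

\title{Muchnik's Theorem for MSO with the Unbounding Quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

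\begin{document}

\begin{abstract}
The iteration of a structure is a tree in which the children of every node form a copy
of that structure. Muchnik's theorem reduces the MSO theory of the iteration to the MSO
theory of the original structure. We prove the same for the extension of MSO by the
unbounding quantifier $\U$, where $\U$ may bind a tuple of variables and is applied only
to formulae whose free variables denote finite sets. The translation is effective and
works for all relational structures, of any cardinality and degree. Without the
restriction on free variables the theorem is false.

In consequence, decidability of this logic is preserved by unfoldings, and holds in the
whole Caucal hierarchy, as well as in the analogous hierarchy built over any computable
word in which all finite words occur.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{iteration} $\str^*$ of a relational structure $\str$ is the tree of finite
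sequences of its elements. The children of each node carry a copy of $\str$, and a
\emph{clone} predicate marks the child that repeats the last element of the sequence.
Muchnik's theorem says that every sentence of monadic second-order logic (MSO) about
$\str^*$ can be translated to an MSO sentence about $\str$. It was announced by
Semenov~\cite{Sem84} and proved in full by Walukiewicz~\cite{Wal02}; a version without
clones is due to Shelah and Stupp (see~\cite{She75}). The theorem implies Rabin's
theorem, the analogous result for unfoldings of graphs~\cite{CW98}, and decidability of
MSO in the Caucal hierarchy~\cite{CW03}.

The choice of the logic matters here. Blumensath and Kreutzer~\cite{BK05} extend the
theorem to guarded second-order logic and to counting quantifiers, and
Blumensath~\cite{Blu26} derives further variants from a general theory of automata on
enriched trees. On the other hand, Kuske~\cite{Kus08} shows that it fails for weak MSO.

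We are interested in properties that concern boundedness. The standard way of adding
them to MSO is Boja\'nczyk's quantifier $\U$~\cite{Boj04}: the formula $\U X.\phi$ asks
for finite sets $X$ of unbounded size that satisfy $\phi$. With no restriction on its
use, the logic is undecidable over $(\Nat,<)$~\cite{BPT16}. With set quantifiers ranging
over finite sets only, it is decidable over infinite trees~\cite{BT12} and over
inductive structures~\cite{GK10}. Parys~\cite{Par20} allows arbitrary sets, as long as
they do not occur freely under $\U$, and proves decidability on trees generated by
recursion schemes. Badyl and Parys~\cite{BP24} prove decidability on the same trees for
the weak logic in which $\U$ binds several variables at once. Such a quantifier expresses
simultaneous unboundedness, a problem solved earlier for higher-order pushdown
automata~\cite{HKO16} and for recursion schemes~\cite{CPSW16}. A related result covers
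cost automata on safe schemes~\cite{BCCP22}.

These model-checking algorithms all work on a finite description of a particular kind of
structure. The question we address is whether Muchnik's theorem itself, which makes no
assumption about $\str$, extends to the unbounding quantifier. To our knowledge, no such
extension was known. We give one for the logic that combines the features
of~\cite{Par20} and~\cite{BP24}. Let $\LL_k$ be MSO with quantifiers over finite sets
and with the quantifier $\U$ for tuples of length at most $k$, applied only to formulae
all of whose free variables denote finite sets.

\begin{thm}\label{thm:main}
Let $k\geq 1$. Given a sentence $\phi$ of $\LL_k$, one can compute a sentence
$\widehat\phi$ of $\LL_k$ such that for every structure $\str$,
\[
  \str^*\models\phi \quad\text{if and only if}\quad \str\models\widehat\phi\,.
\]
\end{thm}

The case $k=1$ is the logic MSO+$\U^{\mathsf{fin}}$ of~\cite{Par20}. We remark that the
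restriction on free variables cannot be dropped: the iteration of a one-element
structure is $(\Nat,+1)$, whose theory would then be undecidable by~\cite{BPT16}.

There are two difficulties. First, $\str^*$ may be infinitely branching and may have
infinitely many different subtrees. A quantity can thus be unbounded although there is
nothing to pump. Second, the automata behind Muchnik's theorem have transitions described
by formulae with infinite set parameters, and these parameters must be kept out of the
scope of~$\U$.

Our proof builds on the following earlier ideas. The automata, and their closure under
the operations of MSO, come from Walukiewicz~\cite{Wal02} and Blumensath and
Kreutzer~\cite{BK05}; we repeat the constructions to check that they stay inside
$\LL_k$. As in Parys~\cite{Par20}, a formula starting with $\U$ is evaluated on a finite
prefix of the tree that contains its parameters, using precomputed information about
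the rest. There, this information is supplied by an algorithm for recursion schemes.
We have to define it inside $\str$, and this is the main new step: we show that
simultaneous unboundedness in an infinite tree grammar is expressible in $\LL_k$ whenever
the rules of the grammar are (Lemma~\ref{lem:grammar}).

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:automata} is about
automata, and Section~\ref{sec:grammars} about grammars. The two are combined in
Section~\ref{sec:main}, where Theorem~\ref{thm:main} is proved.
Section~\ref{sec:ext} presents consequences.

\section{Preliminaries}\label{sec:prelim}

We write $\Pp(X)$ for the powerset of $X$. Structures are nonempty, and have a finite
relational signature with symbols of positive arity. The universe of $\str$ is denoted
$A$.

\subsection*{Iteration}
The universe of $\str^*$ is the set $A^*$ of finite words over $A$. Its relations are
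\begin{align*}
  \mathit{son}&=\{(w,wa)\mid w\in A^*,\ a\in A\}\,,\\
  \mathit{clone}&=\{waa\mid w\in A^*,\ a\in A\}\,,\\
  R^*&=\{(wa_1,\dots,wa_r)\mid w\in A^*,\ (a_1,\dots,a_r)\in R\}\,,
\end{align*}
the last one for every relation $R$ of $\str$. We let $\last(\varepsilon)=\emptyset$ and
$\last(wa)=\{a\}$. A \emph{finite prefix} is a finite subset of $A^*$ that contains
$\varepsilon$ and is closed under taking prefixes.

\subsection*{The logic $\LL_k$}
There are two sorts of variables. \emph{Finite} variables range over finite sets, and
\emph{unrestricted} variables over all sets. Formulae are given by the grammar
\[
  \phi::=X\subseteq Y\mid R(X_1,\dots,X_r)\mid\phi_1\land\phi_2\mid\neg\phi'\mid
  \exists X.\phi'\mid\U(X_1,\dots,X_m).\phi'\,.
\]
The atom $R(X_1,\dots,X_r)$ says that $R$ meets $X_1\times\dots\times X_r$. The last
construction is allowed when $1\leq m\leq k$, the $X_i$ are distinct finite variables,
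and all free variables of $\phi'$ are finite. It says that for every $n\in\Nat$ there are
finite sets $X_1,\dots,X_m$, each of size at least $n$, for which $\phi'$ holds.

We use the following conventions. An element is represented by a singleton value of a
finite variable, so elements may occur freely under $\U$. For a finite set $P$, a subset
of $P\times A$ is represented by a tuple of $|P|$ subsets of $A$. Transitive closures,
and least and greatest fixed points of definable monotone operators on such subsets, are
expressed in the usual way, by unrestricted quantifiers. When we substitute a definable
set for a free unrestricted variable, we do it by quantifying that variable. None of
these operations changes a subformula starting with $\U$, so none of them leads outside
$\LL_k$.

\begin{exam}
In a graph with edge relation $E$, the formula
\[
  \U(X,Y).\,\exists v.\ (\forall x\in X.\,E(x,v))\land(\forall y\in Y.\,E(v,y))
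\]
says that there are vertices whose indegree and outdegree are both arbitrarily large.
It may be false even if indegrees are unbounded and outdegrees are unbounded.
\end{exam}

\subsection*{Parity games}
A game consists of a set $V$ of positions, a priority function
$\Omega\colon V\to\{0,\dots,d\}$, and, for each position, a family of subsets of $V$.
In a round, Eve chooses a set from the family of the current position, and Adam chooses
the next position from this set. A player who cannot move loses. Eve wins an infinite
play if the greatest priority seen infinitely often is even.

\begin{fact}[\cite{EJ91,Zie98,Wal02}]\label{fact:games}
From every position, one of the players has a positional winning strategy. The set of
positions won by Eve equals
\[
  \eta_dW_d.\cdots\eta_0W_0.\,\{v\mid\text{some set in the family of $v$ is
  contained in }W_{\Omega(v)}\}\,,
\]
where $\eta_i$ is the greatest fixed point for even $i$, and the least one for odd $i$.
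\end{fact}

\begin{fact}[B\"uchi, McNaughton; see \cite{Tho97}]\label{fact:words}
MSO, nondeterministic B\"uchi automata, and deterministic parity automata define
effectively the same languages of infinite words.
\end{fact}

\section{Automata on iterations}\label{sec:automata}

Let $\Xx$ be a finite set of variables. We identify a valuation of these variables in
$\str^*$ with a \emph{labeling} $\lambda\colon A^*\to\Pp(\Xx)$, where $\lambda(w)$ lists
the variables whose values contain $w$. A subtree is \emph{blank} if all its nodes are
labeled by $\emptyset$.

An \emph{automaton} over $\Xx$ is a tuple $\Aa=(Q,q_0,\delta,\Omega)$ with a finite set
of states $Q$, an initial state $q_0$, and priorities $\Omega\colon Q\to\Nat$. For
$q\in Q$ and $\sigma\subseteq\Xx$, the transition $\delta(q,\sigma)$ is a formula of
$\LL_k$ over the signature of $\str$. Its free variables are among a finite variable $C$
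and unrestricted variables $\bar Z=(Z_p)_{p\in Q}$.

Acceptance is defined by a game with positions $Q\times A^*$. The position $(q,w)$ has
priority $\Omega(q)$. In this position Eve chooses sets $\bar Z$ such that
\[
  \str\models\delta(q,\lambda(w))(\last(w),\bar Z)\,,
\]
and Adam moves to some $(p,wa)$ with $a\in Z_p$. The automaton \emph{accepts} $\lambda$
if Eve wins from $(q_0,\varepsilon)$. It is \emph{equivalent} to a formula $\phi$ with
free variables in $\Xx$ if, for every $\str$ and every labeling that gives finite values
to finite variables, it accepts exactly when $\phi$ holds in $\str^*$.

\begin{lem}\label{lem:translation}
For every formula of $\LL_k$ one can construct an equivalent automaton.
\end{lem}

The proof is by induction on the formula. In this section we deal with all constructions
other than $\U$; the remaining case is treated in Section~\ref{sec:main}.

An automaton is \emph{nondeterministic} if each of its transitions implies that $\bar Z$
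is a partition of $A$, possibly with empty parts. A positional winning strategy of Eve
then reaches every node in exactly one state. It therefore amounts to an
\emph{accepting run}: a map $\rho\colon A^*\to Q$ with $\rho(\varepsilon)=q_0$, such that
at each node $w$ the sets $Z_p=\{a\mid\rho(wa)=p\}$ satisfy the transition, and every
branch satisfies the parity condition.

\begin{lem}\label{lem:nondet}
For every automaton one can construct a nondeterministic automaton that accepts the same
labelings, for all $\str$.
\end{lem}

\begin{proof}
A \emph{trace} in a sequence $R_1R_2\dots$ of binary relations on $Q$ is a sequence of
states $q_0q_1\dots$ that starts in the initial state and has $(q_{i-1},q_i)\in R_i$ for
all $i$. By Fact~\ref{fact:words}, some deterministic parity automaton $\Dd$ checks that
all infinite traces satisfy the parity condition.

The new states are pairs $(R,s)$, where $R\subseteq Q\times Q$ and $s$ is a state of
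$\Dd$; the priority is that of $s$. Initially $R=\{(q_0,q_0)\}$ and $s$ is initial.
The transition for $(R,s)$ and $\sigma$ says the following about sets $Z'_{(R',s')}$:
\begin{itemize}
\item they partition $A$, and $Z'_{(R',s')}$ is empty unless $\Dd$ goes from $s$ to $s'$
  on $R'$;
\item for every $q$ in the range of $R$, the formula $\delta(q,\sigma)$ holds for the
  sets $Z^q_p=\bigcup\{Z'_{(R',s')}\mid(q,p)\in R'\}$, where $p\in Q$.
\end{itemize}
Suppose that Eve has a positional winning strategy for the original automaton. We assign
to a node $wa$ the set of pairs $(q,p)$ such that $(q,w)$ is reachable under this
strategy and $a$ belongs to the set $Z_p$ chosen there. Traces along branches are then
plays consistent with the strategy, so we obtain an accepting run. Conversely, given an
accepting run, let Eve choose $(Z^q_p)_{p\in Q}$ in position $(q,w)$. The current state
always stays in the range of the relation at the current node, so these moves are legal.
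Every infinite play is a trace, and hence is won by Eve.
\end{proof}

\begin{lem}\label{lem:closure}
One can construct automata equivalent to atomic formulae. From automata equivalent to
$\phi$ and $\psi$ one can construct automata equivalent to $\phi\land\psi$, to
$\neg\phi$, and to $\exists X.\phi$, for $X$ of either sort.
\end{lem}

\begin{proof}
Sets $Z_p$ that are not mentioned below are required to be empty.

For $X\subseteq Y$ we use one state of even priority, which checks the current label and
is sent to all children. For the other atoms we use a state $t_X$ for each variable $X$,
whose transition can be satisfied exactly when $X\in\sigma$, and an initial state $s$ of
odd priority. In $s$, Eve either chooses $Z_s\neq\emptyset$ or passes a test. The test is
$R(Z_{t_{X_1}},\dots,Z_{t_{X_r}})$ for the atom $R^*(X_1,\dots,X_r)$, it is
``$X\in\sigma$ and $Z_{t_Y}\neq\emptyset$'' for $\mathit{son}(X,Y)$, and it is
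$Z_{t_X}\cap C\neq\emptyset$ for $\mathit{clone}(X)$.

For a conjunction we take the disjoint union of the two automata. We add an initial state
whose transition is the conjunction of the two initial transitions, each applied to the
sets indexed by states of its own automaton.

For a negation we increase all priorities by one, and we replace $\delta(q,\sigma)$ by
\[
  \forall\bar Z'.\ \delta(q,\sigma)(C,\bar Z')\to\bigvee_{p\in Q}Z_p\cap Z'_p\neq\emptyset\,.
\]
If Adam has a positional winning strategy in the old game, Eve wins the new one by always
choosing the set of all his answers to her legal moves. If Eve has a winning strategy in
the old game, Adam wins the new one by always choosing a position common to the offered
set and to the set given by that strategy. By Fact~\ref{fact:games}, one of these two
cases holds.

For an unrestricted $X$ we apply Lemma~\ref{lem:nondet}, and we take
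$\delta(q,\sigma)\lor\delta(q,\sigma\cup\{X\})$ as the new transition. Since a run visits
each node once, accepting runs of the new automaton are exactly accepting runs of the old
one for some value of $X$.

For a finite $X$ we first take a conjunction with an automaton that checks finiteness of
$X$. It has an initial state $f$ of odd priority, and a state $e$ of even priority. In
$f$ it requires that $Z_f$ is finite and $Z_e=A\setminus Z_f$. In $e$ it requires that
$X\notin\sigma$ and $Z_e=A$. By K\"onig's lemma, it accepts exactly when $X$ is contained
in a finite prefix.
\end{proof}

\begin{lem}\label{lem:blank}
For every automaton and every state $q$ one can construct a formula of $\LL_k$, with one
free element variable, that defines in every $\str$ a set $E_q\subseteq A$ with the
following property. If the subtree rooted at $wa$ is blank, then Eve wins from $(q,wa)$
if and only if $a\in E_q$.
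\end{lem}

\begin{proof}
Inside a blank subtree, the moves available in a position depend only on the state and
on the last letter of the node. The game can thus be played on $Q\times A$, with the
moves from $(q,a)$ described by $\delta(q,\emptyset)(\{a\},\bar Z)$. By
Fact~\ref{fact:games}, the set of positions won by Eve is a nested fixed point of a
definable monotone operator on subsets of $Q\times A$.
\end{proof}

\section{Unboundedness in infinite grammars}\label{sec:grammars}

Fix $m\leq k$, and call the numbers $1,\dots,m$ \emph{colors}. A \emph{grammar} consists
of a possibly infinite set $V$ of \emph{vertices}, a set of colors $\col(v)$ for each
$v\in V$, and a set of \emph{rules} $v\Rightarrow F$, where $v\in V$ and $F$ is a finite
subset of $V$.

A \emph{derivation} from $v$ is a finite tree labeled by vertices, with $v$ in the root.
The children of a node labeled by $u$ must have pairwise distinct labels, forming a set
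$F$ such that $u\Rightarrow F$. In particular, leaves use rules $u\Rightarrow\emptyset$.
A \emph{$c$-node} is a node whose label has color $c$. For a set $D$ of colors, a
derivation is \emph{$(D,n)$-large} if it has at least $n$ $c$-nodes for every $c\in D$.
A vertex is \emph{$D$-unbounded} if it has a $(D,n)$-large derivation for every $n$.
Thus $\emptyset$-unboundedness just means that a derivation exists.

\begin{exam}\label{exa:grammars}
Let $V=\Nat\cup\{s\}$, and give color $1$ to all vertices. The vertex $s$ is
$\{1\}$-unbounded for each of the following sets of rules, where $i$ ranges over $\Nat$:
\begin{enumerate}
\item $s\Rightarrow\{s\}$ and $s\Rightarrow\emptyset$;
\item $s\Rightarrow\{i\}$, $i+1\Rightarrow\{i\}$, and $0\Rightarrow\emptyset$;
\item $s\Rightarrow\{0,\dots,i\}$ and $i\Rightarrow\emptyset$.
\end{enumerate}
In a finite grammar, unboundedness always comes from a cycle, as in (1). In (2) and (3)
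there is no cycle, nor even an infinite path. We show below that cycles, long paths, and
wide rules are the only reasons for unboundedness.
\end{exam}

A \emph{definable grammar} is given by a finite set $P$, a set of colors for each
$p\in P$, and formulae $\gamma_p(x,F,\bar G)$ of $\LL_k$ all of whose free variables are
finite. For a structure $\str$ and values of the parameters $\bar G$, its vertices are
the pairs $(p,a)\in P\times A$, colored according to $p$. There is a rule
$(p,a)\Rightarrow F$ whenever $\str\models\gamma_p(a,F,\bar G)$.

\begin{lem}\label{lem:grammar}
Given a definable grammar, $p\in P$, and a set of colors $D$, one can construct a formula
of $\LL_k$ with free variables $x,\bar G$ that says, in every structure, that $(p,x)$ is
$D$-unbounded.
\end{lem}

The proof occupies the rest of this section. We cannot quantify over derivations, because
a vertex may occur in a derivation many times, with different rules. Instead, we describe
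a large derivation by one set of vertices per color.

A vertex is \emph{useful} if it has a derivation. From now on we consider only rules
$u\Rightarrow F$ in which all elements of $F$ are useful; no derivation uses other rules.
There is an \emph{edge} $u\to v$ if $u\Rightarrow F$ for some $F$ containing $v$.
A vertex $v$ is \emph{$c$-positive} if some derivation from $v$ contains a $c$-node;
equivalently, if $v\to^*u$ for a useful $u$ of color $c$. An edge $u\to v$ is a
\emph{$c$-edge} if $u$ has color $c$, or if $F$ can be chosen so that
$F\setminus\{v\}$ contains a $c$-positive vertex. We write $u\prec_c v$ if some path from
$u$ to $v$ contains a $c$-edge. Two observations follow directly from the definitions.
\begin{itemize}
\item[(E1)] If a path from $u$ to $v$ has $n$ $c$-edges, then every derivation from $v$
  is a subtree of a derivation from $u$ that has at least $n$ further $c$-nodes. To get
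  it, apply the rules along the path, and attach suitable derivations at the side
  vertices.
\item[(E2)] In a derivation, the labels of a node $s$ and of its child $s'$ form an edge.
  It is a $c$-edge whenever the subtree of $s$ has more $c$-nodes than that of $s'$.
\end{itemize}

A \emph{marker} is a finite subset of $V$ or the symbol $\infty$, whose size is
infinite by convention. Suppose that each color $c$ is given a marker $X_c$. We write
$\Long_c(u,v)$ if $u\to^*v$ and one of the following holds:
\begin{itemize}
\item $X_c=\infty$, and $u\to^*z\prec_c z\to^*v$ for some $z$;
\item $X_c$ is a set, $u\prec_c x\to^*v$ for all $x\in X_c$, and any two distinct
  elements of $X_c$ are comparable by $\prec_c$.
\end{itemize}

\begin{lem}\label{lem:long}
If $\Long_c(u,v)$ holds and $n\in\Nat$ is at most the size of $X_c$, then some path from
$u$ to $v$ has at least $n$ $c$-edges. Conversely, if such a path exists, then
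$\Long_c(u,v)$ holds for some marker $X_c$ of size at least $n$.
\end{lem}

\begin{proof}
For $X_c=\infty$ we go around the cycle $n$ times. Otherwise, by transitivity of
$\prec_c$, the elements of $X_c$ can be listed so that
$u\prec_c x_1\prec_c\dots\prec_c x_r\to^*v$, and we concatenate these paths. For the
converse, let $y_1,\dots,y_n$ be the targets of the first $n$ $c$-edges of the path. If
two of them coincide, we take $X_c=\infty$, and otherwise $X_c=\{y_1,\dots,y_n\}$.
\end{proof}

Next, we define sets $W_D\subseteq V$ by induction on $|D|$. The set $W_\emptyset$
consists of the useful vertices. For $D\neq\emptyset$, a vertex $v$ belongs to $W_D$ if
one of the following holds.
\begin{itemize}
\item[(P)] For some $c\in D$ and $u\in W_{D\setminus\{c\}}$ we have $\Long_c(v,u)$.
\item[(R)] There are a rule $u\Rightarrow F$ with $v\to^*u$, a decomposition
  $D=D_0\uplus D_1\uplus\dots\uplus D_r$ with $r\geq0$ and
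  $\emptyset\neq D_i\neq D$ for $i\geq1$, and distinct vertices $u_1,\dots,u_r\in F$,
  such that
  \begin{itemize}
  \item $u_i\in W_{D_i}$ for all $i\geq1$, and
  \item the markers $X_c$ for $c\in D_0$ are pairwise disjoint subsets of
    $F\setminus\{u_1,\dots,u_r\}$, and each $X_c$ consists of $c$-positive vertices.
  \end{itemize}
\end{itemize}
Notice that $W_D$ depends only on the markers of colors in $D$.

\begin{lem}\label{lem:sound}
If $v\in W_D$, and the markers of all colors in $D$ have size at least $n$, then $v$ has
a $(D,n)$-large derivation.
\end{lem}

\begin{proof}
Induction on $|D|$; the case $D=\emptyset$ is trivial. In case (P) we take a
$(D\setminus\{c\},n)$-large derivation from $u$, and we extend it using
Lemma~\ref{lem:long} and (E1). In case (R) we start with the rule $u\Rightarrow F$. Below
$u_i$ we attach a $(D_i,n)$-large derivation, below each element of $X_c$ (for
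$c\in D_0$) a derivation containing a $c$-node, and below the other elements of $F$ any
derivations. By (E1), the result extends to a derivation from $v$.
\end{proof}

\begin{lem}\label{lem:complete}
For every $n\geq2$ there are numbers $N_1\leq\dots\leq N_m$ with the following property.
If $|D|=j\geq1$ and $v$ has a $(D,N_j)$-large derivation, then $v\in W_D$ for some
markers of size at least $n$.
\end{lem}

\begin{proof}
Induction on $j$. We fix a large derivation, and we write $\#_c(s)$ for the number of
$c$-nodes in the subtree of a node $s$.

Suppose first that $D=\{c\}$, and put $N_1=n^n$. If some node has $n$ children with
$\#_c>0$, then we apply (R) with $D_0=\{c\}$, taking their labels as $X_c$. Otherwise we
walk down from the root, always to a child with the greatest value of $\#_c$, for as long
as this value is positive. For a step from $s$ to $s'$ we have
\[
  \#_c(s)\leq1+(n-1)\cdot\#_c(s')\leq n\cdot\#_c(s')\,,
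\]
and the walk ends in a node with $\#_c=1$. Thus $\#_c$ strictly decreases at least $n$
times. By (E2) the walk has at least $n$ $c$-edges, and by Lemma~\ref{lem:long} we can
apply (P).

Now let $j\geq2$, and put
\[
  N=N_{j-1}\,,\qquad M=1+Nm(n+1)\,,\qquad N_j=(n+1)M\,.
\]
Call a node $s$ \emph{$c$-heavy} if $\#_c(s)\geq N$. If $s$ is $c$-heavy for all $c$ in a
nonempty proper subset $D'$ of $D$, then by the induction assumption its label belongs to
$W_{D'}$, for some markers of size at least $n$. We will use this for disjoint sets $D'$,
so the choices of markers will not conflict. Let $t$ be a node of maximal depth among
those that are $c$-heavy for all $c\in D$; the root is one of them.

\emph{Case 1: for some $c\in D$, at least $nM$ $c$-nodes lie outside the subtree of $t$.}
Consider the path from the root to $t$. We charge each of these $c$-nodes to its lowest
(not necessarily proper) ancestor on the path; this ancestor is different from $t$. By
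(E2), the step of the path that leaves a charged node is a $c$-edge. If at least $n$
nodes are charged, we apply (P), with the label of $t$ as $u$.

Otherwise some node $s$ is charged at least $M$ times. Let $s'$ be its child on the path.
It is an ancestor of $t$, so it is heavy for all colors in $D$. We apply (R) to the rule
used at $s$, with $D_1=D\setminus\{c\}$ and with the label of $s'$ as $u_1$. If another
child of $s$ is $c$-heavy, we take its label as $u_2$, with $D_2=\{c\}$. If there is no
such child, then at least $(M-1)/N\geq n$ children other than $s'$ have $\#_c>0$. We then
take their labels as $X_c$, with $D_0=\{c\}$.

\emph{Case 2: there is no such color.}
Then $\#_c(t)\geq M$ for all $c\in D$. Each color $c$ for which $t$ has a $c$-heavy child
is assigned to one such child. By the choice of $t$, no child receives all of $D$. This
defines $u_1,\dots,u_r$ and $D_1,\dots,D_r$, where $r\leq m$. Let $D_0$ be the set of the
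remaining colors. For every $c\in D_0$, at least $(M-1)/N=m(n+1)$ children of $t$ have
$\#_c>0$. Hence we can choose, one color after another, pairwise disjoint sets $X_c$ of
$n$ labels of such children, avoiding $u_1,\dots,u_r$. We apply (R) to the rule used
at~$t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grammar}]
The useful vertices form the least set that contains $v$ whenever it contains $F$, for
all rules $v\Rightarrow F$. This set is thus definable, and so are the relations $\to$,
$\to^*$, $\prec_c$, and the sets of $c$-positive vertices. Fix a set $I\subseteq D$ of
colors whose marker is $\infty$. Following the definition of $W_D$, we obtain a formula
$\omega_I$ of $\LL_k$ saying that $(p,x)\in W_D$. Its free variables are $x$, $\bar G$,
and the markers $X_c\subseteq P\times A$ for $c\in D\setminus I$. All of them are finite.

By Lemmata~\ref{lem:sound} and~\ref{lem:complete}, the vertex $(p,x)$ is $D$-unbounded
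exactly when, for every $n$, it belongs to $W_D$ for some markers of size at least $n$.
There are finitely many sets $I$, so the same $I$ can be used for all $n$. If $H_c$ is
the projection of $X_c$ to $A$, then $|H_c|\leq|X_c|\leq|P|\cdot|H_c|$. The required
formula is therefore
\[
  \bigvee_{I\subseteq D}\ \U(H_c)_{c\in D\setminus I}.\ \exists(X_c)_{c\in D\setminus I}.\
  \omega_I\land\bigwedge_{c\in D\setminus I}\text{``$H_c$ is the projection of $X_c$''}\,,
\]
where the quantifiers are omitted for $I=D$. The new quantifiers $\U$ bind at most
$m\leq k$ variables, and all free variables in their scope are finite.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first complete the proof of Lemma~\ref{lem:translation}. Consider a formula
\[
  \phi(\bar Y)=\U(X_1,\dots,X_m).\,\psi(\bar X,\bar Y)\,,
\]
where all variables in $\bar Y$ are finite. By the induction assumption and
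Lemma~\ref{lem:nondet}, there is a nondeterministic automaton
$\Bb=(Q,q_0,\delta,\Omega)$ equivalent to $\psi$. Let $E_q$ be the sets that
Lemma~\ref{lem:blank} defines for $\Bb$. Below, $\lambda$ is a labeling that gives finite
values to $\bar Y$.

The first step is to describe runs of $\Bb$ by finite objects. Let
$P=Q\times\Pp(\{1,\dots,m\})$. A pair $(q,S)$ has the colors in $S$; it describes a node
that is in state $q$ and belongs to $X_c$ exactly for $c\in S$. We call $(q,S)$
\emph{initial} if $q=q_0$. For $p=(q,S)$ and a set $\sigma$ of variables from $\bar Y$,
let $\step_{p,\sigma}(C,F)$ say the following about a finite set $F\subseteq P\times A$.
Each element of $A$ occurs in at most one pair of $F$, and there are sets $\bar Z$ such
that
\begin{itemize}
\item $\delta(q,\sigma\cup\{X_c\mid c\in S\})(C,\bar Z)$ holds,
\item $a\in Z_{q'}$ whenever $((q',S'),a)\in F$, and
\item every $a\in Z_{q'}$ that does not occur in $F$ belongs to $E_{q'}$.
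\end{itemize}
This is a formula of $\LL_k$. The unrestricted variables $\bar Z$ are bound in it, so all
its free variables are finite.

An \emph{outline} is a map $r\colon K\to P$, where $K$ is a finite prefix that contains
the values of $\bar Y$, and $r(\varepsilon)$ is initial. For $w\in K$ we write
\[
  F^r_w=\{(r(wa),a)\mid wa\in K\}\,.
\]
The outline is \emph{valid} if $\step_{r(w),\lambda(w)}(\last(w),F^r_w)$ holds for all
$w\in K$. Let $X_c(r)$ be the set of those $w\in K$ for which $r(w)$ has color $c$.

\begin{lem}\label{lem:outline}
Finite sets $X_1,\dots,X_m$ satisfy $\psi$ if and only if there is a valid outline $r$
with $X_c=X_c(r)$ for all $c$.
\end{lem}

\begin{proof}
Take an accepting run of $\Bb$, and a finite prefix $K$ that contains $\bar X$ and
$\bar Y$. We restrict the run to $K$, and we record membership in the sets $X_c$. If
$w\in K$ and $wa\notin K$, then the subtree of $wa$ is blank, so $a\in E_{q'}$ for the
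state $q'$ of $wa$. The outline is thus valid.

Conversely, take a valid outline. The sets $\bar Z$ that witness validity assign states
to all children of nodes of $K$, consistently with $r$. Below the children that are
outside $K$ we attach accepting runs, which exist by the definition of $E_{q'}$. Every
branch leaves $K$, so the resulting run is accepting.
\end{proof}

The second step is to describe the parts of an outline that lie away from $\bar Y$. For
$p\in P$ and a label $\sigma$ we define a grammar $\Gamma_{p,\sigma}$ with parameters $C$
and $G\subseteq P\times A$. Its vertices are $(P\cup\{\star\})\times A$, where $\star$
has no color. Its rules, for finite $F\subseteq P\times A$, are
\begin{align*}
  (p',a)&\Rightarrow F &&\text{if }\step_{p',\emptyset}(\{a\},F)\,,
     \text{ where }p'\in P\,,\\
  (\star,a)&\Rightarrow F &&\text{if }F\cap G=\emptyset\text{ and }
     \step_{p,\sigma}(C,G\cup F)\,.
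\end{align*}
The rules for $(\star,a)$ do not depend on $a$, so we denote any such vertex just by
$\star$. By Lemma~\ref{lem:grammar}, for each set of colors $D$ there is a formula
$\theta_{p,\sigma,D}(C,G)$ of $\LL_k$ saying that $\star$ is $D$-unbounded in this
grammar.

\begin{lem}\label{lem:local}
The formula $\phi$ holds if and only if there are an outline $r\colon K\to P$ (not
necessarily valid) and a decomposition $\{1,\dots,m\}=\biguplus_{w\in K}D_w$ such that
\[
  \str\models\theta_{r(w),\lambda(w),D_w}(\last(w),F^r_w)\qquad\text{for all }w\in K\,.
\]
\end{lem}

\begin{proof}
Fix an outline $r\colon K\to P$. For $w\in K$, let $\Gamma_w$ be the grammar
$\Gamma_{r(w),\lambda(w)}$ with parameters $C=\last(w)$ and $G=F^r_w$. Valid outlines
extending $r$ correspond to families of derivations from $\star$, one in each $\Gamma_w$.
Indeed, the derivation for $w$ consists of $w$ and of the new nodes whose longest prefix
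in $K$ is $w$, where a new node $w'a$ with value $p'$ is labeled by $(p',a)$. Since
$\lambda$ equals $\emptyset$ outside $K$, the conditions for validity are exactly the
rules of $\Gamma_w$. New nodes of color $c$ correspond to $c$-nodes of the derivations.

Suppose that the condition in the lemma holds. For every $n$ we combine $(D_w,n)$-large
derivations, for all $w\in K$, into a valid outline. It has at least $n$ nodes of each
color, so $\phi$ holds by Lemma~\ref{lem:outline}.

Conversely, suppose that $\phi$ holds, and fix a finite prefix $K$ containing the values
of $\bar Y$. For every $n$ there is a valid outline $r_n$ with at least $(n+1)|K|$ nodes
of each color. By the proof of Lemma~\ref{lem:outline}, we can assume that its domain
contains $K$. For each color $c$ there is then a node $w\in K$ whose derivation has at
least $n$ $c$-nodes; we put $c$ in $D_w$. There are only finitely many possibilities for
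the restriction of $r_n$ to $K$ and for the sets $D_w$. One of them occurs for infinitely
many $n$, and it satisfies the condition.
\end{proof}

The third step is to check this condition by a nondeterministic automaton. It has states
$(p,D)$ of odd priority, where $p\in P$ and $D$ is a set of colors, a state $\blank$ of
even priority, and an initial state. Intuitively, $D$ consists of the colors that are to
be assigned to the current node or to its descendants. In state $\blank$ the label must
be $\emptyset$, and all children get state $\blank$. The transition for $(p,D)$ and
$\sigma$ says that there exist
\begin{itemize}
\item a finite set $G\subseteq P\times A$, in which no element of $A$ occurs twice,
\item a set $D_0\subseteq D$ such that $\theta_{p,\sigma,D_0}(C,G)$ holds, and
\item for every $c\in D\setminus D_0$, an element $a_c\in A$ that occurs in $G$,
\end{itemize}
such that $\bar Z$ is the following partition. If $(p',a)\in G$, then $a$ gets the state
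$(p',\{c\mid a_c=a\})$; all other elements get the state $\blank$. The transition of the
initial state is the disjunction of the transitions for $(p,\{1,\dots,m\})$ over all
initial $p$. These transitions are formulae of $\LL_k$, because $\bar Z$ does not occur
in $\theta_{p,\sigma,D_0}$.

In an accepting run, the nodes with a state other than $\blank$ form a finitely branching
tree with no infinite branch. By K\"onig's lemma they form a finite prefix $K$, and this
prefix contains the values of $\bar Y$. The first components of the states give an
outline on $K$. Each color is passed down along one path, until it enters the set $D_0$
of exactly one node. So an accepting run yields the objects required in
Lemma~\ref{lem:local}. Conversely, given such objects, we obtain an accepting run by
assigning $(r(w),\bigcup_{ww'\in K}D_{ww'})$ to each $w\in K$ other than the root, and
$\blank$ to nodes outside $K$. The automaton is thus equivalent to $\phi$. Together with
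Lemma~\ref{lem:closure}, this proves Lemma~\ref{lem:translation}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be a sentence, and let $(Q,q_0,\delta,\Omega)$ be the equivalent automaton
given by Lemma~\ref{lem:translation}. As there are no free variables, the whole tree is
blank. Using the sets $E_q$ of Lemma~\ref{lem:blank} for this automaton, we take
\[
  \widehat\phi\ =\ \exists\bar Z.\ \delta(q_0,\emptyset)(\emptyset,\bar Z)\land
  \bigwedge_{q\in Q}Z_q\subseteq E_q\,.
\]
This sentence says that Eve has a first move after which she wins whatever Adam chooses.
All the constructions are effective, and none of them depends on $\str$.
\end{proof}

\section{Extensions}\label{sec:ext}

An \emph{interpretation} defines the universe and the relations of a new structure by
formulae of $\LL_k$ whose free variables are elements. Sentences about the new structure
translate to sentences about the old one, by relativizing quantifiers and substituting
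for atoms. This adds no free unrestricted variable under $\U$. The \emph{hierarchy over
$\str$} consists of all structures obtained from $\str$ by finitely many iterations and
interpretations. Theorem~\ref{thm:main} immediately gives the following.

\begin{cor}\label{cor:hierarchy}
The $\LL_k$ theory of every structure in the hierarchy over $\str$ is many-one reducible
to the $\LL_k$ theory of $\str$.
\end{cor}

This covers the tree of walks from a definable vertex of a graph, that is, its unfolding.
Indeed, there is an edge from $a$ to $b$ exactly when the clone $waa$ is related to its
sibling $wab$, so walks form a definable subset of the iteration.

In a finite structure every formula starting with $\U$ is false, and hence $\LL_k$
reduces to MSO. Every graph of the Caucal hierarchy lies in the hierarchy over a finite
structure~\cite{CW03}. Since $\widehat\phi$ does not depend on the structure, we can even
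treat infinitely many bases at once.

\begin{cor}\label{cor:caucal}
For every $k$, graphs of the Caucal hierarchy have decidable $\LL_k$ theories. Moreover,
let $\mathcal C$ be a class of finite structures with a decidable MSO theory. Given a
sequence of iterations and interpretations and a sentence $\phi$ of $\LL_k$, one can
decide whether the sequence transforms some member of $\mathcal C$ into a model of
$\phi$.
\end{cor}

For $k=1$, the first statement also follows from~\cite{Par20}, and for formulae with
finite variables only, from~\cite{BP24}. Next, we give bases to which results on
recursion schemes do not apply. An infinite word is \emph{disjunctive} if every finite
word over its alphabet occurs in it. We view it as $(\Nat,<)$ with a unary relation for
each letter.

\begin{prop}\label{prop:disjunctive}
Every computable disjunctive word has a decidable $\LL_k$ theory. Hence so does every
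structure in the hierarchy over such a word.
\end{prop}

\begin{proof}
We use a standard observation. A complete deterministic automaton reading a disjunctive
word enters a bottom strongly connected component. Moreover, for every state $s$ of this
component and every finite word $z$, it reads $z$ from $s$ infinitely often. To see the
first claim, list all states as $s_1,\dots,s_r$, and choose words $y_1,\dots,y_r$ so that
$y_1\dots y_i$ leads from $s_i$ to a bottom component; the word $y_1\dots y_r$ occurs in
the input. For the second claim, list the states of the component, and choose $y_i$ so
that the automaton started in $s_i$ reaches $s$ within $y_i$ and then reads $z$.

In particular, whether a deterministic parity automaton accepts a disjunctive word
depends only on the bottom component that it enters. By Fact~\ref{fact:words}, the MSO
theory of a computable disjunctive word is therefore decidable. It remains to eliminate
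$\U$ over disjunctive words, starting from innermost occurrences. Finiteness is
MSO-definable in words, so consider $\phi(\bar Y)=\U(X_1,\dots,X_m).\psi$ with $\psi$ in
MSO.

Let $\Nn$ be a B\"uchi automaton that reads a word together with $\bar Y$, guesses
$\bar X$ on its transitions, and checks that these sets are finite and satisfy $\psi$.
A \emph{$c$-loop} of a run is a segment that starts and ends in the same state, and puts
some position in $X_c$. Let $\phi'$ be an MSO formula saying that for every position $x$
there is an accepting run that has a $c$-loop after $x$ for each $c$. By the pigeonhole
principle, $\phi$ implies $\phi'$.

Suppose that $\phi'$ holds in a disjunctive word $w$. Run the subset automaton of $\Nn$
on the part of $w$ that follows all positions in $\bar Y$, starting from the set of
states reachable there. Choose $x$ so that at $x$ this run is in a state $S$ of a bottom
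component. Take an accepting run given by $\phi'$ for $x$, and let $z$ be a factor that
starts at $x$ and covers its loops and all later positions of $\bar X$. The run goes over
$z$ from some $q\in S$ to some $q'$, and then accepts the remaining suffix without
guessing any more positions.

The words accepted from $q'$ in this way are recognized by a deterministic parity
automaton. By the observation, the suffix has a prefix $z'$ such that $z'w'$ is accepted
in this way for every disjunctive $w'$. Repeating each loop $n$ times, we obtain a word
$z_n$ on which $\Nn$ can go from $q$ to $q'$ while putting at least $n$ positions in each
$X_c$. By the observation again, $z_nz'$ occurs in $w$ after $\bar Y$, at a place where
the subset automaton is in state $S$. The suffix following this occurrence is
disjunctive. We thus obtain an accepting run on $w$ with $|X_c|\geq n$ for all $c$, which
shows that $\phi$ holds.

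The second statement follows by Corollary~\ref{cor:hierarchy}.
\end{proof}

A computable disjunctive word may carry an arbitrary computable sequence at the positions
$2^i$. On the other hand, the $n$-th letter of a word generated by a fixed recursion
scheme is computable in time elementary in $n$~\cite{Ong06}. Thus
Proposition~\ref{prop:disjunctive} applies to words that no scheme generates.

In the opposite direction, some trees generated by unsafe recursion schemes lie outside
the Caucal hierarchy~\cite{Par12}, so Corollary~\ref{cor:caucal} does not subsume the
results of~\cite{Par20,BP24}. We do not know whether Theorem~\ref{thm:main} has an
analogue for the evaluation of infinite $\lambda Y$-terms, which would cover these trees
as well.

\end{document}
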